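\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Fld{{\mathbf F}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\rank{\operatorname{rank}}
\newcommand\eps{\epsilon}

\begin{document}

\title[Equations in the rank metric]{On the Gerstenhaber--Rothaus theorem in the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerstenhaber and Rothaus proved that an equation with nonzero exponent sum and with coefficients in a unitary group can be solved in that group. We ask whether such equations over general linear groups can at least be solved approximately, in the normalized rank metric, after enlarging the matrices. A positive answer would carry Pestov's theorem on hyperlinear groups over to linear sofic groups. We show that the answer is negative over every field, already for the equation $x^2=bxa$. For explicit $a,b\in\GL_2(\Cpx)$, this equation has no invertible solution in any nonzero algebra containing the $2\times2$ matrices, and $x^2-bxa$ has rank at least $1/8$ for every invertible $x$ and every rank function. The proof reduces the equation to two incompatible conditions on one element of a corner algebra. It follows that the density theorem of Schneider and Thom for word maps on linear groups extends neither to nonsingular words with constants nor to pairs of words.
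\end{abstract}

\maketitle

\section{Introduction and description of results}

Given elements $g_1,\ldots,g_m$ of a group $G$ and signs $\eps_1,\ldots,\eps_m\in\{\pm1\}$, when is there an element $x$, of $G$ or of some larger group, satisfying
\begin{equation}\label{eq:w}
w(x):=x^{\eps_1}g_1x^{\eps_2}g_2\cdots x^{\eps_m}g_m=1\,?
\end{equation}
The equation is called \emph{nonsingular} if its exponent sum $\sum_i\eps_i$ is nonzero, and \emph{unimodular} if this sum is $\pm1$. In~\cite{GR62}, Gerstenhaber and Rothaus used a degree argument to show that every nonsingular equation over $U(n)$ has a solution in $U(n)$. Pestov~\cite{P08} observed that this passes to metric ultraproducts. Hence every nonsingular equation over a hyperlinear group is solvable in a hyperlinear overgroup, and these groups satisfy the Kervaire--Laudenbach conjecture. Klyachko and Thom~\cite{KT17} extended the method to certain singular equations in two variables.

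In this paper we examine the counterpart of these results for the metric $\frac1N\rank(g-h)$ on $\GL_N(k)$, where $k$ is a field. This is the metric used by Arzhantseva and P\u aunescu~\cite{AP17} to define linear sofic groups. Exact solutions are not needed for Pestov's argument; the following weaker property would be enough.

\begin{defi}\label{def:approx}
An equation~\eqref{eq:w} over $\GL_n(k)$ is \emph{approximately solvable} if
\[
\inf_{N\ge1}\ \min_{x\in\GL_{nN}(k)}\ \frac{\rank(w(x)-1)}{nN}=0,
\]
where each coefficient $g_i$ is replaced by $g_i\otimes1_N$.
\end{defi}

Is every nonsingular equation approximately solvable? We do not know of a place where this is stated as a formal conjecture, nor of an earlier answer, but several theorems point toward a positive one. Levin~\cite{L62} solved every equation whose signs all agree in the wreath product of $G$ with a cyclic group of order $m$. For $G=\GL_n(k)$, this is an exact solution with $N=m$. Howie~\cite{H83} solved every equation with $m=3$ in some overgroup. Schneider and Thom~\cite{ST21} proved that the image of a nontrivial word without constants becomes dense in the rank metric on $\GL_N(\Fld_q)$ as $N\to\infty$. Bradford, Schneider and Thom~\cite{BST} obtained lower bounds for the size of the image, in the same metric, of nonsingular words with constants.

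We show that the answer is nevertheless negative, for the unimodular equation
\begin{equation}\label{eq:main}
x^2=bxa.
\end{equation}
In the form~\eqref{eq:w} it reads $w(x)=x^2a^{-1}x^{-1}b^{-1}=1$, and $w(x)-1$ is $x^2-bxa$ times an invertible element. Throughout, algebras and their homomorphisms are unital. A \emph{rank function} is a Sylvester matrix rank function (see Section~\ref{sec:prelims}); the normalized rank on $M_N(k)$ is the basic example.

\begin{thm}\label{thm:rank}
For every field $k$ there are $n\le4$, $a,b\in\GL_n(k)$ and $\delta>0$ with the following property. If $R$ is a $k$--algebra with a rank function $\rk$ and a homomorphism $M_n(k)\to R$, then
\[
\rk(x^2-bxa)\ge\delta\qquad\text{for all invertible }x\in R.
\]
One may take
\begin{itemize}
\item[(i)] $n=2$ and $\delta=1/8$, if $k$ contains a root $\omega$ of $t^2+t+1$;
\item[(ii)] $n=3$ and $\delta=1/18$, if the characteristic of $k$ is not $2$;
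\item[(iii)] $n=4$ and a constant $\delta$ independent of $k$, if the characteristic is $2$.
\end{itemize}
\end{thm}

In case~(i), the coefficients are
\begin{equation}\label{eq:ab}
a=\begin{pmatrix}1+\omega&0\\ \omega&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\0&-\omega\end{pmatrix}.
\end{equation}
In the first two cases the obstruction does not depend on any finiteness of $R$.

\begin{thm}\label{thm:ring}
In cases~{\rm(i)} and~{\rm(ii)}, equation~\eqref{eq:main} has no invertible solution in any nonzero $k$--algebra that admits a homomorphism from $M_n(k)$.
\end{thm}

Thus, adjoining one unit and one unimodular relation can collapse $M_2(\Cpx)$ to zero, so the analogue of Kervaire's conjecture for algebras is false. Our theorems say nothing against the conjectures for groups. By Howie's theorem,~\eqref{eq:main} is solvable in a group containing $a$ and $b$; the point is that no multiple of the given representation extends to such a group.

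It is easy to see that~\eqref{eq:main}, with the coefficients~\eqref{eq:ab}, has no triangular solution. The diagonal entries are forced, and the coefficient of the remaining entry is then $1+\omega+\omega^2=0$. This vanishing of a Fox derivative is a familiar obstruction in metabelian groups; see~\cite{KMR24} for equations over solvable groups. Our task is to exclude all other solutions, including those whose entries do not commute.

The paper is arranged as follows. Section~\ref{sec:prelims} collects standard facts about rank functions. In Section~\ref{sec:corner}, we reduce~\eqref{eq:main} to conditions on one element $\sigma$ of a corner of $R$: it is annihilated by a certain polynomial, and it avoids certain eigenvalues. In Section~\ref{sec:constr}, we choose the coefficients so that these conditions conflict, and prove both theorems. Section~\ref{sec:cons} gives consequences for word maps and for finite von Neumann algebras. Section~\ref{sec:further} describes the cases that remain undecided.

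\section{Preliminaries concerning rank functions}\label{sec:prelims}

The facts in this section are well known (see~\cite{S85}); we include their short proofs.

\subsection{Inequalities}

A \emph{rank function} on an algebra $R$ assigns a number $\rk(X)\ge0$ to each rectangular matrix $X$ over $R$, so that $\rk(0)=0$, $\rk(1)=1$ and
\begin{gather*}
\rk(XY)\le\min(\rk(X),\rk(Y)),\qquad \rk(X\oplus Y)=\rk(X)+\rk(Y),\\
\rk\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ge\rk(X)+\rk(Y).
\end{gather*}

\begin{lemma}\label{lem:rank}
Let $\rk$ be a rank function on $R$ and let $e\in R$ be an idempotent.
\begin{itemize}
\item[(i)] We have $\rk(X+Y)\le\rk(X)+\rk(Y)$, with equality if $X$ and $Y$ are orthogonal idempotents of $R$.
\item[(ii)] If $\tau_1,\ldots,\tau_n\in eRe$, then
\[
\rk(e)-\rk(\tau_1\cdots\tau_n)\le\sum_{j=1}^n\big(\rk(e)-\rk(\tau_j)\big).
\]
\item[(iii)] If $f,g\in eRe$ and $fg=e$, then $\rk(e-gf)=0$.
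\end{itemize}
\end{lemma}

\begin{proof}
For~(i), the matrix $X+Y$ factors through $X\oplus Y$. For orthogonal idempotents we also have
$X\oplus Y=\binom XY(X+Y)\begin{pmatrix}X&Y\end{pmatrix}$.

For~(ii), let $f,g\in eRe$. Elementary row and column operations transform
\[
\begin{pmatrix}g&e\\0&f\end{pmatrix}\qquad\text{into}\qquad\begin{pmatrix}0&e\\-fg&0\end{pmatrix}.
\]
Hence $\rk(f)+\rk(g)\le\rk(e)+\rk(fg)$, and~(ii) follows by induction.

For~(iii), the elements $gf$ and $e-gf$ are orthogonal idempotents, and $\rk(gf)\ge\rk(f\cdot gf\cdot g)=\rk(e)$. Now apply~(i).
\end{proof}

If $R$ admits a homomorphism from $M_n(k)$, then the diagonal matrix units have equal ranks. By~(i), each has rank $1/n$.

\subsection{Ultraproducts}\label{subsec:ultra}

Let $(R_i,\rk_i)$ be a sequence of rings with rank functions and let $\mathcal U$ be a free ultrafilter. Then $\lim_{\mathcal U}\rk_i$ is a rank function on $\prod_iR_i$. The elements of rank zero form a proper ideal, and the rank function descends to the quotient, which we call the \emph{ultraproduct}.

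A ring is \emph{directly finite} if $fg=1$ implies $gf=1$. By Lemma~\ref{lem:rank}(iii), every corner of an ultraproduct is directly finite.

\section{Reduction to a corner}\label{sec:corner}

Let $R$ be a $k$--algebra and let $e_1,\ldots,e_n\in R$ be orthogonal idempotents with sum $1$, where $n\ge2$. Write $e=e_1$. Fix elements and scalars
\[
\alpha_j\in e_jRe,\qquad\beta_j\in k\setminus\{0,1\}\qquad(2\le j\le n),
\]
and a scalar $\kappa\in k\setminus\{0,-1\}$. Set $\alpha_1=e$, $\beta_1=1$ and
\begin{equation}\label{eq:data}
u=\sum_{j=1}^n\alpha_j,\qquad a=1+\kappa u,\qquad b=\sum_{j=1}^n\beta_je_j.
\end{equation}
Since $ue=u$ and $eu=e$, the element $u$ is idempotent. Therefore,
\[
a^{-1}=1-ru,\qquad\text{where }r=\frac\kappa{1+\kappa}\,.
\]
We attach to these data two lists of scalars:
\begin{equation}\label{eq:lm}
\lambda_j=\frac{\beta_j}{\beta_j-1}\quad(j\ge2),\qquad
\mu_1=1+\kappa,\qquad\mu_j=-\frac{\beta_j}r\quad(j\ge2).
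\end{equation}
Note that every $\mu_j$ is nonzero.

Let $x\in R$ be any invertible element, and put
\[
y=x^{-1},\qquad D=x^2-bxa,\qquad p=xu,\qquad p_j=e_jp,\qquad s=\kappa eyu.
\]
Finally, let $\sigma=p_1=exu$. Both $s$ and $\sigma$ belong to $eRe$.

\begin{lemma}\label{lem:avoid}
Let $G=Dyu$. Then
\begin{equation}\label{eq:sigmainv}
\sigma(e-s)=e+eG
\end{equation}
and, for $2\le j\le n$,
\begin{equation}\label{eq:avoid}
\beta_j\alpha_j=(1-\beta_j)\,p_j(\sigma-\lambda_je)(e-s)-\big((1-\beta_j)p_j+e_j\big)G.
\end{equation}
\end{lemma}

\begin{proof}
Using $u=ue$, we get
\[
G=xu-bx(1+\kappa u)yu=p-bu-bps.
\]
Multiplying on the left by $e_j$ gives
\begin{equation}\label{eq:pj}
e_jG=p_j(e-\beta_js)-\beta_j\alpha_j.
\end{equation}
For $j=1$, this is~\eqref{eq:sigmainv}. For $j\ge2$, we use~\eqref{eq:sigmainv} to write
\begin{align*}
e-\beta_js&=(1-\beta_j)e+\beta_j(e-s)\\
&=(1-\beta_j)\big(\sigma(e-s)-eG\big)+\beta_j(e-s)\\
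&=(1-\beta_j)(\sigma-\lambda_je)(e-s)-(1-\beta_j)eG.
\end{align*}
Substituting this in~\eqref{eq:pj} and using $p_je=p_j$, we obtain~\eqref{eq:avoid}.
\end{proof}

\begin{lemma}\label{lem:poly}
The element $\prod_{j=1}^n(\sigma-\mu_je)$ is a sum of $n$ elements of the form $cDc'$, with $c,c'\in R$.
\end{lemma}

\begin{proof}
Let $F=eyDa^{-1}y$. Then
\begin{equation}\label{eq:F}
F=exa^{-1}y-eyb=e-r\sigma ey-eyb.
\end{equation}
Put $q_j=eye_j$. For $j\ge2$, multiplying~\eqref{eq:F} on the right by $e_j$ gives
\begin{equation}\label{eq:Fej}
Fe_j=-r(\sigma-\mu_je)q_j.
\end{equation}
Next, multiply~\eqref{eq:F} on the right by $p$. Since $ep=\sigma$ and $\sum_jq_jp_j=eyp=e$, we get
\[
Fp=(1-r)\sigma-\sum_{j=1}^n\beta_jq_jp_j=(1-r)\sigma-e-\sum_{j=2}^n(\beta_j-1)q_jp_j.
\]
As $1-r=\mu_1^{-1}$, this says
\begin{equation}\label{eq:Fp}
\mu_1^{-1}(\sigma-\mu_1e)=Fp+\sum_{j=2}^n(\beta_j-1)q_jp_j.
\end{equation}
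Let $\Pi=\prod_{j=2}^n(\sigma-\mu_je)$, and let $\Pi_j$ be the same product with the $j$th factor omitted. (The empty product is $e$.) The factors commute with one another. Multiplying~\eqref{eq:Fp} on the left by $\Pi$ and using~\eqref{eq:Fej}, we find
\[
\mu_1^{-1}\prod_{j=1}^n(\sigma-\mu_je)=\Pi Fp-\frac1r\sum_{j=2}^n(\beta_j-1)\,\Pi_jFp_j.
\]
Each of the $n$ terms on the right has the required form.
\end{proof}

When $D=0$, Lemma~\ref{lem:poly} confines the spectrum of $\sigma$ to the numbers $\mu_j$, while Lemma~\ref{lem:avoid} can be used to keep it away from the numbers $\lambda_j$. This suggests the following condition.

\begin{defi}
The scalars $(\kappa;\beta_2,\ldots,\beta_n)$ are \emph{obstructing} if
\[
\{\mu_1,\ldots,\mu_n\}\subseteq\{\lambda_2,\ldots,\lambda_n\}.
\]
\end{defi}

\begin{prop}\label{prop:obstruct}
Suppose that the scalars are obstructing, and that for each $j\ge2$ there is $\gamma_j\in R$ with $\gamma_j\alpha_j=e$.
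\begin{itemize}
\item[(i)] If $x^2=bxa$ for some invertible $x\in R$, then $e=0$.
\item[(ii)] For every rank function on $R$ and every invertible $x\in R$,
\[
\rk(x^2-bxa)\ge\frac{\rk(e)}{2n}\,.
\]
\end{itemize}
\end{prop}

\begin{proof}
For~(i), suppose $D=0$. By Lemma~\ref{lem:poly},
\begin{equation}\label{eq:zero}
\prod_{j=1}^n(\sigma-\mu_je)=0.
\end{equation}
Since the $\mu_j$ are nonzero, $\sigma$ is invertible in $eRe$. By~\eqref{eq:sigmainv}, its inverse is $e-s$, which therefore commutes with $\sigma$. Multiplying~\eqref{eq:avoid} on the left by $e\gamma_j$, we get
\[
\beta_je=(1-\beta_j)\,(e\gamma_jp_j)(e-s)\,(\sigma-\lambda_je).
\]
Thus, each $\sigma-\lambda_je$ is left invertible in $eRe$. Because the scalars are obstructing, the same holds for every factor in~\eqref{eq:zero}, and hence for their product. So $0$ is left invertible in $eRe$, and $e=0$.

For~(ii), let $d=\rk(D)$. From $\gamma_j\alpha_j=e$ and~\eqref{eq:avoid}, we have
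\[
\rk(e)\le\rk(\alpha_j)\le\rk(\sigma-\lambda_je)+d\qquad(j\ge2).
\]
Hence $\rk(\sigma-\mu_je)\ge\rk(e)-d$ for all $j\in\{1,\ldots,n\}$. Lemmas~\ref{lem:rank} and~\ref{lem:poly} now give
\[
\rk(e)-nd\le\rk\bigg(\prod_{j=1}^n(\sigma-\mu_je)\bigg)\le nd.\qedhere
\]
\end{proof}

\section{Construction of coefficients}\label{sec:constr}

In the two examples below, $e_j$ and $\alpha_j$ are the matrix units $E_{jj}$ and $E_{j1}$ of $M_n(k)$. We may then take $\gamma_j=E_{1j}$.

\begin{example}\label{ex:2}
Suppose $\omega\in k$ satisfies $\omega^2+\omega+1=0$, so that $\omega^3=1$ and $\omega\notin\{0,-1\}$. Take $n=2$, $\kappa=\omega$ and $\beta_2=-\omega$. Then $1+\omega=-\omega^2$ and $r=-\omega^2$, and~\eqref{eq:lm} gives
\[
\mu_1=\mu_2=\lambda_2=-\omega^2.
\]
These scalars are obstructing, and~\eqref{eq:data} yields the matrices~\eqref{eq:ab}.
\end{example}

\begin{example}\label{ex:3}
Suppose the characteristic of $k$ is not $2$. Take $n=3$, $\kappa=-\frac12$, $\beta_2=-1$ and $\beta_3=\frac12$. Then $r=-1$ and
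\[
(\mu_1,\mu_2,\mu_3)=(\tfrac12,-1,\tfrac12),\qquad(\lambda_2,\lambda_3)=(\tfrac12,-1).
\]
These scalars are obstructing, and
\[
a=\begin{pmatrix}\frac12&0&0\\[0.5ex]-\frac12&1&0\\[0.5ex]-\frac12&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&\frac12\end{pmatrix}.
\]
\end{example}

Over $\Fld_2$ there is no permissible value of $\kappa$. We use a transvection instead, at the cost of a finiteness hypothesis.

\begin{prop}\label{prop:char2}
Over $\Fld_2$, let
\[
b=\begin{pmatrix}0&1&0&0\\1&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1\\0\\1\\0\end{pmatrix},\qquad
\phi=\begin{pmatrix}0&1&0&1\end{pmatrix},
\]
and let $a=1+v\phi$. If $S$ is a nonzero, directly finite $\Fld_2$--algebra, then $x^2=bxa$ has no invertible solution in $M_4(S)$.
\end{prop}

\begin{proof}
Since $\phi v=0$, we have $a^{-1}=a$. Suppose $x$ is an invertible solution. Consider the column $p=xv$ and the row $q=\phi x^{-1}$, with entries in $S$, and the elements
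\[
s=qv=q_1+q_3,\qquad t=\phi p=p_2+p_4
\]
of $S$. The equation can be written in the two forms
\[
x=bxax^{-1}=b+bpq,\qquad x^{-1}b=xa^{-1}x^{-1}=1+pq.
\]
Multiplying the first on the right by $v$ and the second on the left by $\phi$, we get
\begin{equation}\label{eq:pq}
p=bv+bps,\qquad qb+tq=\phi.
\end{equation}

The third and fourth coordinates of~\eqref{eq:pq} read
\[
p_3(1+s)=1,\quad p_4(1+s)=0,\qquad(1+t)q_3=0,\quad(1+t)q_4=1.
\]
By direct finiteness, $1+s$ and $1+t$ are invertible. Hence $p_4=q_3=0$, so that $t=p_2$ and $s=q_1$. The first and second coordinates now read
\[
p_1=ts,\quad t=1+(p_1+t)s,\qquad q_2=ts,\quad s+q_2+tq_2=1.
\]
Eliminating $p_1$ and $q_2$, we obtain
\[
t(1+s+s^2)=1,\qquad(1+t+t^2)s=1.
\]
Let $g=1+s+s^2$. By direct finiteness again, $t=g^{-1}$. Multiplying the second identity by $g^2$ gives $(g^2+g+1)s=g^2$, that is,
\[
0=s^5+s^4+s+1=(1+s)^5.
\]
But $1+s$ is invertible and $S\ne0$, a contradiction.
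\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rank} and~\ref{thm:ring}]
In cases~(i) and~(ii), apply Proposition~\ref{prop:obstruct} to the images in $R$ of the matrix units, with the scalars of Example~\ref{ex:2} or Example~\ref{ex:3}. If $R\ne0$, then the image $e$ of $E_{11}$ is nonzero, and Theorem~\ref{thm:ring} follows. If $R$ has a rank function, then $\rk(e)=1/n$. This gives the bound $1/(2n^2)$, which is $1/8$ or $1/18$, respectively.

In case~(iii), it suffices to treat $k=\Fld_2$, since an algebra over a field of characteristic $2$ is an $\Fld_2$--algebra. Take $a$ and $b$ from Proposition~\ref{prop:char2}, and suppose that no $\delta>0$ has the required property. Then there are algebras $(R_i,\rk_i)$, with homomorphisms from $M_4(\Fld_2)$, and invertible elements $x_i\in R_i$ such that $\rk_i(x_i^2-bx_ia)\to0$. Their ultraproduct $R$ admits a homomorphism from $M_4(\Fld_2)$ and contains an invertible solution of~\eqref{eq:main}. We have $R\cong M_4(S)$, where $S=E_{11}RE_{11}$ is nonzero and, by~\S\ref{subsec:ultra}, directly finite. This contradicts Proposition~\ref{prop:char2}.
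\end{proof}

\section{Consequences for word maps}\label{sec:cons}

We first settle the unimodular case for every pattern of signs.

\begin{cor}\label{cor:signs}
Let $k$ be a field and let $\eps_1,\ldots,\eps_m$ be signs with sum $\pm1$. The equation~\eqref{eq:w} is approximately solvable for all $n$ and all $g_1,\ldots,g_m\in\GL_n(k)$ if and only if $m=1$.
\end{cor}

\begin{proof}
The case $m=1$ is clear, so assume $m\ge3$. Replacing $x$ by $x^{-1}$, we may suppose that the sum is $1$. A cyclic permutation of $w$ does not change the rank of $w(x)-1$.

If $m>3$, choose two cyclically adjacent letters of opposite signs and set the coefficient between them equal to $1$. These letters cancel, and the two neighboring coefficients merge into one that is still arbitrary. After repeating this, we reach a cyclic permutation of $xg\,xg'\,x^{-1}g''$ with arbitrary coefficients. Now take $g=1$, $g'=a^{-1}$ and $g''=b^{-1}$, with $a$ and $b$ from Theorem~\ref{thm:rank}.
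\end{proof}

The \emph{content} of an equation in several variables is the element of the free group obtained by deleting all coefficients. No condition on the content alone can guarantee approximate solvability.

\begin{cor}\label{cor:content}
For every field $k$ and every word $h$ in a free group, some equation over $\GL_n(k)$ with $n\le4$ has content $h$ and is not approximately solvable.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:rank} to the equation $h^2a^{-1}h^{-1}b^{-1}=1$.
\end{proof}

The next result covers matrices of all large sizes, as well as the projective rank metric $\frac1N\min_\lambda\rank(g-\lambda g')$ on $\PSL_N(k)$.

\begin{cor}\label{cor:SL}
There is an absolute constant $\delta>0$ such that, for any sequence of fields $(k_N)$, there are $a_N,b_N\in\SL_N(k_N)$ with
\[
\liminf_{N\to\infty}\ \min_{\substack{x\in\GL_N(k_N)\\ \lambda\in k_N^\times}}\ \frac1N\rank\big(x^2a_N^{-1}x^{-1}b_N^{-1}-\lambda\big)\ge\delta.
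\]
In particular, no metric ultraproduct of the groups $\GL_N(k_N)$ or $\PSL_N(k_N)$, along a free ultrafilter on the set of sizes $N$, contains solutions of all its unimodular equations.
\end{cor}

\begin{proof}
Let $\delta$ be the smaller of the constants in cases~(ii) and~(iii) of Theorem~\ref{thm:rank}. For each $N$, take $n$, $a$ and $b$ from whichever of these two cases applies to $k_N$. Complete $a\otimes1_{\lfloor N/n\rfloor}$ and $b\otimes1_{\lfloor N/n\rfloor}$ to $N\times N$ matrices by adding an identity block of size at most $3$. Then rescale one row of each to make its determinant $1$. This defines $a_N$ and $b_N$.

The rank in the statement equals that of $x^2-\lambda b_Nxa_N$. Replacing $x$ by $\lambda x$, we may therefore assume $\lambda=1$. Suppose the inequality fails, and choose an infinite set of sizes $N$ that witnesses this and on which $n$ is constant. Let $R$ be an ultraproduct of the algebras $M_N(k_N)$ over this set. It is an algebra over the usual ultraproduct $k$ of the fields $k_N$, and $k$ has characteristic $2$ exactly when $n=4$.

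The maps $g\mapsto(g\otimes1_{\lfloor N/n\rfloor})\oplus0$ induce a unital homomorphism $M_n(k)\to R$. It sends $a$ and $b$ to the classes of $(a_N)$ and $(b_N)$, because changes of bounded rank vanish in $R$. We thus obtain an invertible $x\in R$ with $\rk(x^2-bxa)<\delta$, contradicting Theorem~\ref{thm:rank}.
\end{proof}

One may also remove the constants by treating $a$ as a second variable. Consider the pair of words
\[
\Theta(z,x)=(z,\;x^2z^{-1}x^{-1}).
\]
The corresponding endomorphism of the free group of rank two induces an automorphism of its abelianization. By~\cite{GR62}, $\Theta$ maps $U(N)^2$ onto itself, so its image in $\GL_N(\Cpx)^2$ is Zariski dense. It is not dense in the rank metric.

\begin{cor}\label{cor:pair}
With the notation of Corollary~\ref{cor:SL}, let $0<\eta<\delta/2$. For all large $N$, no element of $\Theta(\GL_N(k_N)^2)$ is within rank $\eta N$ of $(a_N,b_N)$ in both coordinates.
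\end{cor}

\begin{proof}
We have
\[
x^2-b_Nxa_N=(x^2z^{-1}x^{-1}-b_N)xz+b_Nx(z-a_N).
\]
If $\Theta(z,x)$ were such an element, this matrix would have rank at most $2\eta N$, which is impossible for large $N$.
\end{proof}

\begin{remark}
Let $\mathcal M$ be a von Neumann algebra with a normal faithful tracial state $\tau$ and a unital copy of $M_2(\Cpx)$; for example, $\mathcal M$ may be any II$_1$--factor. The algebra of operators affiliated with $\mathcal M$ has a rank function, given by the trace of the range projection. Take $a$ and $b$ as in~\eqref{eq:ab}. By Theorem~\ref{thm:rank}, the range projection of $x^2-bxa$ has trace at least $1/8$ for every invertible affiliated operator $x$. Each of $a$ and $b$ has order six, so each is similar to a unitary. In view of~\cite{GR62}, no single similarity makes both of them unitary.
\end{remark}

\section{Possibilities for other sign patterns}\label{sec:further}

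This section contains no further results, and nothing above depends on it.

Suppose the exponent sum is $\ell\ge2$. If all signs are positive, then Levin's theorem gives exact solutions. If successive cancellations of cyclically adjacent opposite letters reduce the pattern to that of $x^{2\ell}x^{-\ell}$, then some choice of coefficients is not approximately solvable. This follows from the proof of Corollary~\ref{cor:signs}, with $x^\ell$ in place of $x$ at the last step. We have not decided the other patterns. The first undecided equation is $x^3=bxa$.

All of our coefficients have eigenspaces of positive normalized dimension, and the proofs depend on this. We do not know whether a nonsingular equation can always be solved up to small normalized rank when every eigenspace of every coefficient standing between letters of opposite signs has small normalized dimension.

\end{document}
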